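# Ghost-free stable Einstein static universe in gravity theory with a non-minimal derivative coupling and a Galileon term

Claude

*Autonomous unpublished manuscript*

## Abstract

The emergent scenario replaces the big bang by an Einstein static (ES) state, which has to be stable. In gravity with a non-minimal derivative coupling, stable ES solutions are known for a fluid with $0<w<1/9$. We show that all of them contain a ghost, and we remove both the ghost and the upper bound on $w$. We first derive a necessary and sufficient stability condition for a closed ES universe with a rolling scalar and a perfect fluid in the general shift-symmetric Horndeski theory. Adding a cubic Galileon term to the derivative coupling then gives stable, ghost-free solutions for every $w>0$, which is the largest possible range. For radiation, all propagation speeds can be subluminal. Every scalar and tensor mode of these solutions has positive energy, including the oscillation of the scale factor. As a consequence they are nonlinearly stable within the Bianchi IX class. We also construct a smooth exit to ordinary inflation without ghost or gradient instabilities.

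## I. Introduction

Inflation [1] accounts for the initial conditions of the hot big bang, but an inflating spacetime is incomplete to the past [2]. The emergent scenario [3] completes it with an Einstein static (ES) phase of infinite duration. In general relativity this phase is unstable. The inhomogeneous modes of a fluid with $P=w\rho$ oscillate if $w>1/5$, but the homogeneous mode then grows [4].

Many alternatives have been examined. The ES solution is unstable in generic $f(R)$ models [5], and in scalar-tensor gravity with dust or radiation [6]. In the latter theory a ghost-free, linearly stable solution was later reported for the narrow range $0.38\lesssim w\le0.4$ [7]. Stability can also be obtained with a ghost field [8], or with a solid that has $w<-1/3$, provided a growing dipole mode is absent [9]. Linearly stable solutions with ordinary matter were reported in the four-dimensional limit of Gauss–Bonnet gravity [10], although that limit has no intrinsically four-dimensional field equations [11].

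Another possibility is to couple the kinetic term of a scalar to the Einstein tensor [12]. Following work on the case $\dot\phi=0$ [13], Huang, Wu and Yu [14] allowed the scalar to roll and found stable solutions for $0<w<1/9$. A more general scalar-tensor action was considered in [15], and oscillating solutions with unstable tensor modes in [16]. In [14] the stable region was located numerically, and neither the dipole mode nor the signs of the kinetic terms were examined. This leaves open whether a rolling scalar can support a stable ES universe without a ghost, and whether the fluid can be radiation.

We answer both questions affirmatively by solving the stability problem for the shift-symmetric Horndeski class [17]. Our starting point is the single-field quadratic action of Akama and Kobayashi [18], to which we add a fluid. The essential ingredient turns out to be kinetic braiding [19], the mixing of scalar and metric derivatives produced by a cubic Galileon term. It can make the energy of all scalar and tensor modes positive, which is a stronger property than having real frequencies. We know of no earlier ES solution with this property.

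Section II gives the field equations and the ES solution. Section III treats tensor and vector perturbations, and Section IV scalar ones. Section V deals with nonlinear evolution and the exit to inflation, and Section VI concludes. We use the signature $(-,+,+,+)$ and set $8\pi G=1$.

## II. The field equations and Einstein static solution

With $X=-\frac12(\nabla\phi)^2$ and $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$, the Horndeski action is

$$
\begin{aligned}
S=\int d^4x\sqrt{-g}\,\Big\{&G_2-G_3\Box\phi+G_4R+G_{4X}\big[(\Box\phi)^2-(\phi_{\mu\nu})^2\big]+G_5G^{\mu\nu}\phi_{\mu\nu}\\
&-\tfrac16G_{5X}\big[(\Box\phi)^3-3\Box\phi\,(\phi_{\mu\nu})^2+2(\phi_{\mu\nu})^3\big]\Big\}+S_m .
\end{aligned}\tag{1}
$$

Here $G_i=G_i(\phi,X)$, and $S_m$ describes a minimally coupled perfect fluid with $P=w\rho$ and constant $w$. Our explicit solutions belong to the model

$$
S=\int d^4x\sqrt{-g}\,\Big[\frac R2-\frac12(g^{\mu\nu}+\kappa G^{\mu\nu})\nabla_\mu\phi\nabla_\nu\phi-V+\gamma X\Box\phi\Big]+S_m ,\tag{2}
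$$

with constant $\kappa$, $\gamma$ and $V$. It corresponds to $G_2=X-V$, $G_3=-\gamma X$, $G_4=(1-\kappa X)/2$ and $G_5=0$. For $\gamma=0$ it is the theory of [14], where the potential must also be constant along a rolling ES solution.

Consider the metric $ds^2=-dt^2+a^2\Omega_{ij}dx^idx^j$, where $\Omega_{ij}$ has constant curvature $K$, and let $H=\dot a/a$. The field equations take the form

$$
2XG_{2X}-G_2+\tilde{\mathcal E}+\rho=0,\qquad G_2+\tilde{\mathcal P}+P=0 .\tag{3}
$$

Perturbations depend on four background functions $\mathcal G$, $\mathcal F$, $\Theta$ and $\Sigma$. The full expressions are Eqs. (8)–(14) and (36)–(40) of [18], where $\mathcal G,\mathcal F$ are called $\mathcal G_T,\mathcal F_T$. We quote the special cases when we need them. We also use the fact that $\tilde{\mathcal E}$, $\tilde{\mathcal P}$, $\mathcal G$, $\mathcal F$, $\Theta$ and $\Sigma-XG_{2X}-2X^2G_{2XX}$ do not contain $G_2$.

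### A. Einstein static solution

Let $G_i=G_i(X)$, $a=a_0$ and $\phi=\dot\phi_0t$ with $\dot\phi_0\neq0$. The scalar equation holds identically, and (3) becomes

$$
2XG_{2X}-G_2+\rho=\frac{3K\mathcal G}{a_0^2},\qquad G_2+P=-\frac{K\mathcal F}{a_0^2}.\tag{4}
$$

The four functions are the constants

$$
\begin{gathered}
\mathcal G=2(G_4-2XG_{4X}),\qquad \mathcal F=2G_4,\qquad \Theta=-\dot\phi_0X\Big(G_{3X}+\frac{K}{a_0^2}G_{5X}\Big),\\
\Sigma=XG_{2X}+2X^2G_{2XX}+\frac{6K}{a_0^2}\big(XG_{4X}+2X^2G_{4XX}\big).
\end{gathered}\tag{5}
$$

For $K=1$ we introduce the dimensionless parameters

$$
\tau=\frac{\mathcal F}{\mathcal G},\qquad p=\frac{a_0^2(\rho+P)}{2\mathcal G},\qquad \theta=\frac{a_0\Theta}{\mathcal G},\qquad \sigma=-\frac{a_0^2\Sigma}{\mathcal G},\tag{6}
$$

and the combinations

$$
q=1-p,\qquad \alpha=3\theta^2-\sigma,\qquad b=q-\tau\theta^2,\qquad c=\frac b\alpha .\tag{7}
$$

The parameter $\theta$ measures the braiding. We will see that $\tau$ and $c$ are the squared speeds of gravitons and of the scalar. The definitions imply

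$$
3b+\alpha\tau=3q-\tau\sigma .\tag{8}
$$

We assume that the kinetic terms are non-degenerate, $\mathcal G\ne0$ and $\alpha\neq0$. We also assume $p\ne0$ unless stated otherwise.

In the model (2), put $f=\kappa X$, so that $\mathcal G=1+f$ and $\mathcal F=1-f$. Equations (4)–(6) give

$$
\tau=\frac{1-f}{1+f},\qquad a_0^2X=f+q(1+f),\qquad \theta=\frac{\gamma a_0\dot\phi_0X}{1+f},\qquad \sigma=p-\tau .\tag{9}
$$

Conversely, choose any $a_0>0$, $w>0$, $0<\tau<1$, $0<p<1$ and $\theta$. Then (9) determines $f>0$, $X>0$, $\kappa>0$ and $\gamma$, the definition of $p$ determines $\rho>0$, and (4) determines $V$. Every such choice is therefore an ES solution of (2).

## III. Tensor and vector perturbations

The fluid does not source tensor modes. For a harmonic with Laplacian eigenvalue $-k_T^2$, the Lagrangian is [18]

$$
L_T=\frac{a^3}{8}\Big[\mathcal G\,\dot h_{ij}^2-\frac{\mathcal F}{a^2}(k_T^2+2K)h_{ij}^2\Big].\tag{10}
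$$

On the three-sphere $k_T^2\ge6$. The frequencies in conformal time $\eta=t/a_0$ obey $\omega^2=\tau(k_T^2+2)$. Tensor modes therefore oscillate if and only if $\tau>0$, and their energy is positive if also $\mathcal G>0$.

Vector modes can be placed entirely in the shift vector and the fluid velocity. They enter the gravitational action only through the square of the shear, with the same coefficient $\mathcal G$ as in (10). Their equations are thus those of general relativity with a rescaled Newton constant. On a static background they are constant in time [4] and impose no condition.

## IV. Scalar perturbations

We use the gauge $\delta\phi=0$, with lapse $N=1+\nu$, shift $N_i=\partial_i\chi$ and spatial metric $a^2e^{2\zeta}\Omega_{ij}$. The irrotational fluid has Lagrangian $P(\mu)$, where $\mu^2=-(\nabla\psi)^2$, and we write $\psi=\bar\psi+\dot{\bar\psi}\,v$. For now the background may depend on time.

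When $v=0$, the field $\psi$ is a function of $\phi$, and $P$ is just an addition to $G_2$. The single-field action, Eq. (35) of [18], then applies with $\Sigma\to\Sigma+\varepsilon/w$, where $\varepsilon=(\rho+P)/2$. The terms containing $v$ follow by expanding $Ne^{3\zeta}P(\mu)$ with $\mu P_\mu=2\varepsilon$, $\mu^2P_{\mu\mu}=2\varepsilon/w$ and $\dot{\bar\psi}\propto a^{-3w}$. For a harmonic with Laplacian eigenvalue $-k^2$, the sum is

$$
\begin{aligned}
\frac{L_S}{a^3}={}&-3\mathcal G\dot\zeta^2+\Sigma\nu^2+6\Theta\nu\dot\zeta+\frac{k^2-3K}{a^2}\big(\mathcal F\zeta^2+2\mathcal G\nu\zeta\big)+\frac{k^2}{a^2}\chi\Big(2\Theta\nu-2\mathcal G\dot\zeta-\frac{K\mathcal G}{a^2}\chi\Big)\\
&+\varepsilon\Big[\frac{(\dot v-3wHv-\nu)^2}{w}+6\zeta(\dot v-3wHv)-\frac{k^2}{a^2}(v^2+2v\chi)\Big].
\end{aligned}\tag{11}
$$

**Short wavelengths.** Substitute $\nu=\Psi-\dot\chi$ and $v=U-\chi$, and count $\partial_t\sim k/a$. After integration by parts, the leading terms are

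$$
\begin{aligned}
\frac{L_S}{a^3}\simeq{}&-3\mathcal G\dot\zeta^2-6\Theta\dot\zeta\dot\chi+\Sigma\dot\chi^2+\varepsilon\Big(\frac{\dot U^2}{w}-\frac{k^2}{a^2}U^2\Big)\\
&+\frac{k^2}{a^2}\Big[2\Psi(\mathcal G\zeta+\Theta\chi)+\mathcal F\zeta^2+\frac{2}{a}\frac{d(a\mathcal G)}{dt}\zeta\chi+\Big(\frac1a\frac{d(a\Theta)}{dt}-\frac{K\mathcal G}{a^2}+\varepsilon\Big)\chi^2\Big].
\end{aligned}
$$

The multiplier $\Psi$ imposes $\zeta=-\Theta\chi/\mathcal G$. This leaves the fluid term and $\mathcal A\dot\chi^2-\mathcal B k^2\chi^2/a^2$, where

$$
\mathcal A=\Sigma+\frac{3\Theta^2}{\mathcal G},\qquad
\mathcal B=\frac{K\mathcal G}{a^2}-\varepsilon-\frac{\mathcal F\Theta^2}{\mathcal G^2}+H\Theta-\dot\Theta+\frac{2\Theta\dot{\mathcal G}}{\mathcal G}.\tag{12}
$$

Ghost and gradient instabilities are absent when

$$
\mathcal G,\ \mathcal F,\ \mathcal A,\ \mathcal B,\ \varepsilon,\ w\ >0 .\tag{13}
$$

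On a static background these inequalities force $K=1$, which we assume from now on. Then $\mathcal A=\mathcal G\alpha/a_0^2$ and $\mathcal B=\mathcal Gb/a_0^2$, so $c$ is the squared scalar speed.

**Exact equations on the ES background.** Now $k^2=n(n+2)$ with $n=0,1,2,\dots$. Let a prime denote $d/d\eta$, put $\chi=a_0B$, and rescale $v\to a_0v$. Define

$$
s=k^2-3,\qquad u=\zeta'-\theta\nu,\qquad \delta=\frac{v'-\nu}{w}=\frac{\delta\rho}{\rho+P}.
$$

Then $L_S=a_0\mathcal G\,\ell$, with

$$
\ell=-3u^2+\alpha\nu^2+s(\tau\zeta^2+2\nu\zeta)-k^2B(2u+2pv+B)+p\,(w\delta^2+6\zeta v'-k^2v^2).\tag{14}
$$

Varying $B$, $\nu$, $v$ and $\zeta$ gives, respectively,

$$
\begin{aligned}
&k^2(u+pv+B)=0,\\
&\alpha\nu=p\delta-s\zeta-\theta(3u+k^2B),\\
&\delta'+3\zeta'+k^2(v+B)=0,\\
&(3u+k^2B+3pv)'+s(\tau\zeta+\nu)=0 .
\end{aligned}\tag{15}
$$

Together with $v'=\nu+w\delta$, these equations are polynomial in $w$. The frequencies derived below therefore hold for dust as well.

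**Homogeneous mode, $n=0$.** The constant $\delta+3\zeta$ is the perturbation of the particle number. It supplies only a constant source, which moves the equilibrium to a neighbouring ES solution, so we set it to zero. Then

$$
\zeta'=u+\theta\nu,\qquad u'=(\tau+3pw)\zeta+q\nu,\qquad \alpha\nu=3q\zeta-3\theta u .
$$

The matrix of this system for $(\zeta,u)$ is traceless, and its determinant is

$$
\omega_0^2=\frac{\sigma(\tau+3pw)-3q^2}{\alpha}.\tag{16}
$$

**Dipole mode, $n=1$.** Here $s=0$ and $\zeta$ is pure gauge. The motion of the fluid relative to the scalar is physical, however, and obeys

$$
v'=\nu+w\delta,\qquad \delta'=-3(\theta\nu+qv),\qquad \alpha\nu=p\delta+3\theta pv .
$$

The matrix is again traceless, with determinant

$$
\omega_1^2=3wq+\frac{3pq+9pw\theta^2}{\alpha}=3(c+w)+\tau+\omega_0^2 .\tag{17}
$$

**Modes with $n\ge2$.** The first and last equations of (15) give $B'=-\tau\zeta-\nu$. Since $\alpha\ne0$, we have a first-order system for $(\zeta,B,v,\delta)$. For solutions proportional to $e^{\lambda\eta}$, put $U=v+B$. Then $\nu=-\tau\zeta-\lambda B$ and $w\delta=\lambda U+\tau\zeta$, and the first three equations become

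$$
\begin{pmatrix}
\lambda+\theta\tau&\theta\lambda+q&p\\
s-\alpha\tau-p\tau/w&\theta(k^2-3q)-\alpha\lambda&-p(\lambda/w+3\theta)\\
\lambda(\tau+3w)&0&\lambda^2+wk^2
\end{pmatrix}
\begin{pmatrix}\zeta\\B\\U\end{pmatrix}=0 .
$$

Let $r=p(\tau+3w)$ and $D=q(3b+\alpha\tau+r/w)$. The cofactors of the two nonzero entries in the last row are

$$
-p\Big[\frac\theta w(\lambda^2+wk^2)+\lambda\Big(\sigma+\frac qw\Big)\Big]
\qquad\text{and}\qquad
-\alpha\lambda^2+\frac{\theta r}{w}\lambda-bk^2+D .
$$

The odd powers of $\lambda$ cancel in the determinant, which vanishes when

$$
(\lambda^2+wk^2)(\alpha\lambda^2+bk^2-D)+r\Big(\sigma+\frac qw\Big)\lambda^2=0 .
$$

Equations (8) and (16) give the two identities

$$
r\Big(\sigma+\frac qw\Big)-D=\alpha\omega_0^2,\qquad
J\equiv\frac{wD}{\alpha}=\frac{(\tau+3c)(\tau+3w)+\tau\omega_0^2}{3}.\tag{18}
$$

With $\lambda^2=-\omega^2$ we obtain

$$
\omega^4-M\omega^2+\Pi=0,\qquad M=(c+w)k^2+\omega_0^2,\qquad \Pi=k^2(cwk^2-J).\tag{19}
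$$

The whole spectrum thus depends on only four numbers: $\tau$, $c$, $w$ and $\omega_0^2$. For the model (2) with $\gamma=0$, $M$ and $\Pi$ equal the quantities $b_{11}+b_{22}-a_{12}a_{21}$ and $b_{11}b_{22}$ obtained in [14] in Newtonian gauge.

### A. Stability

As in [14], we call the solution stable if all the tensor and scalar frequencies above have $\omega^2>0$.

Suppose it is stable. Then $\tau>0$ and $\omega_0^2>0$, and $M$ and $\Pi$ are positive for all $n\ge2$. Large $n$ gives $c+w\ge0$ and $cw\ge0$. Hence $c,w\ge0$, and $J>0$ by (18). The condition $\Pi>0$ at $n=2$ now gives $8cw>J>0$.

Conversely, let $\tau,c,w,\omega_0^2>0$ and $J<8cw$. Then $\omega_1^2>0$ by (17). For all $n\geq2$ we have $M>0$, $\Pi>0$ and

$$
M^2-4\Pi=(c-w)^2k^4+\big[2(c+w)\omega_0^2+4J\big]k^2+\omega_0^4>0 .
$$

The two roots $\omega^2$ are therefore positive and distinct. Writing out $J<8cw$, we have proved the following.

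**Result 1.** *In any shift-symmetric Horndeski theory with a perfect fluid, a closed ES solution with $\dot\phi_0,\mathcal G,\alpha,p\neq0$ is stable if and only if*

$$
\boxed{\ \tau>0,\qquad c>0,\qquad w>0,\qquad 0<\tau\omega_0^2<15cw-3\tau(c+w)-\tau^2\ }\tag{20}
$$

In particular $3c(5w-\tau)>\tau(\tau+3w)$, so $w>\tau/5$. For radiation and luminal gravitons ($\tau=1$) this requires $c>1$. A stable radiation-filled solution without superluminal modes therefore needs $\tau<1$. The derivative coupling with $\kappa>0$ provides this.

### B. Energy of the perturbations

Real frequencies do not prevent modes of opposite energy from exciting one another at nonlinear order. We therefore compute the energy conjugate to $\eta$, which in our gauge is the time measured by $\phi$. Assume (20), and assume that there is no ghost: $\mathcal G,\alpha,p>0$. Then $b=c\alpha>0$ and $q=b+\tau\theta^2>0$.

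For $n\ge1$, insert $B=-u-pv$ in (14). Using $\partial\ell/\partial\nu=0$, the conserved energy is

$$
\mathcal H=Q-s\tau\zeta^2,\qquad Q=su^2+\alpha\nu^2+pw\delta^2+pqk^2v^2 .
$$

This is positive for $n=1$, where $s=0$. For $n\ge2$, the second equation of (15) reads $s\zeta=\theta su-\alpha\nu+p\delta+\theta pk^2v$. The Cauchy–Schwarz inequality gives

$$
s^2\zeta^2\le\Big(\theta^2s+\alpha+\frac pw+\frac{\theta^2pk^2}{q}\Big)Q .
$$

Let $k_J^2=D/b=J/(cw)$, which lies between 3 and 8 by (18) and (20). Then

$$
\mathcal H\ \ge\ \frac bq\,\frac{k^2-k_J^2}{k^2-3}\,Q\ \ge\ \frac{b\,(8-k_J^2)}{5q}\,Q .\tag{21}
$$

The form $Q$ controls $u,\nu,\delta,v$, and through the constraints it also controls $\zeta$ and $B$. The constant in (21) is independent of $n$, so the bound can be summed over all harmonics.

For $n=0$, eliminating $v$ at fixed particle number gives

$$
\ell_0=-3\zeta'^2-\sigma\nu^2+6\nu(\theta\zeta'-q\zeta)-3(\tau+3pw)\zeta^2 .
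$$

By (16), $\alpha\omega_0^2>0$ implies $\sigma>0$. We can therefore solve for $\nu=3(\theta\zeta'-q\zeta)/\sigma$. Up to a total derivative,

$$
\ell_0=\frac{3\alpha}{\sigma}\big(\zeta'^2-\omega_0^2\zeta^2\big).\tag{22}
$$

Braiding has reversed the usual negative sign of the kinetic term of the scale factor. This cannot happen when the scalar is at rest, as in [7], because the Lagrangian then has no $\nu\zeta'$ term.

**Result 2.** *If a solution satisfying (20) has no ghost, every physical scalar and tensor mode has positive energy, including $n=0$ and $n=1$.*

It remains to determine when such solutions exist. The fluid is necessary. For $p=0$, Eqs. (8) and (16) give $\omega_0^2=-\tau-3c$, which is negative if there is no gradient instability. For $p\neq0$ there are two cases.

### C. The case $\theta=0$

Here $\sigma=-\alpha$ and $q=c\alpha$, so

$$
\omega_0^2=-\tau-3(pw+qc),\qquad J=3cw+\tau c\,(p+\alpha w).\tag{23}
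$$

Stability requires $p<0$ or $q<0$, and the second option means $\alpha<0$. Either the fluid or the scalar then has a kinetic term opposite in sign to that of the graviton.

Now take the theory of [14] with $\rho>0$, and put $x=\kappa/a_0^2$. Equation (9) gives

$$
q=\frac{a_0^2X(1-x)}{1+f},\qquad \alpha=\frac{a_0^2X(1-3x)}{1+f},\qquad c=\frac{x-1}{3x-1}.
$$

The conditions $\tau>0$ and $w>0$ imply $|f|<1$ and $p>0$. Hence $q<0$, that is, $x>1$. Using (23) and $a_0^2X=f/x$, the criterion (20) becomes

$$
\begin{gathered}
x>1,\qquad 0<f<1,\qquad w>0,\\
3f\Big(1-\frac1x\Big)\Big(\frac{x-1}{3x-1}-w\Big)>1-f+3w(1+f),\\
(1-f)\Big[1+2f-3wf-\frac{(1-w)f}{x}\Big]<5w(1+f)^2 .
\end{gathered}\tag{24}
$$

The second line implies $f(2-6w)>1+3w$, and hence the bound $w<1/9$ of [14].

**Result 3.** *Every stable solution with $\theta=0$ has a ghost. The stable region of [14] is exactly (24), and the scalar is a ghost throughout it.*

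### D. The case $\theta\ne0$

Consider the model (2) with $\gamma\neq0$. Fix $0<\tau<1$, $c>0$ and $w>0$. Let $p$ vary in the interval

$$
\tau\le p<p_*\equiv\frac{3+\tau^2}{3+\tau}<1 .
$$

On this interval $\sigma=p-\tau\ge0$ and $3q-\tau\sigma=(3+\tau)(p_*-p)>0$. Choose $\gamma$ so that

$$
\theta^2=\frac{\alpha+\sigma}{3},\qquad\text{with}\qquad \alpha=\frac{3q-\tau\sigma}{3c+\tau}>0 .
$$

By (8), the squared scalar speed is then the prescribed $c$. By Section II A, this is an ES solution with $\mathcal G,\alpha,p>0$. Equation (16) becomes

$$
\omega_0^2=(3c+\tau)\,\frac{(p-\tau)(\tau+3pw)-3(1-p)^2}{(3+\tau)(p_*-p)} .\tag{25}
$$

This is negative at $p=\tau$. As $p\to p_*$ we have $\sigma\to3q/\tau$, so the numerator tends to $3pq(\tau+3w)/\tau>0$ and $\omega_0^2\to+\infty$. By continuity, $\omega_0^2$ takes every positive value.

Finally, for any $c,w>0$, the upper bound in (20) is positive once $\tau$ is small enough.

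**Result 4.** *Every spectrum allowed by (20) with $\tau<1$ is realized without a ghost in the model (2). In particular, stable ES solutions with positive perturbation energy and subluminal graviton and scalar speeds exist for every $w>0$. By Result 1, this range of $w$ cannot be enlarged.*

As an example, take radiation, any $\kappa>0$, and

$$
\gamma=\sqrt2\,\kappa,\qquad V=\frac{11}{12\kappa},\qquad a_0^2=2\kappa,\qquad \dot\phi_0^2=\frac{2}{3\kappa},\qquad \rho=\frac{3}{4\kappa}.\tag{26}
$$

These values solve (4) and give

$$
\mathcal G=\tfrac43,\qquad p=\tfrac34,\qquad \theta^2=\tfrac16,\qquad \sigma=\alpha=\tfrac14,\qquad (\tau,c,w)=\big(\tfrac12,\tfrac23,\tfrac13\big).
$$

The scalar spectrum is $\omega_0^2=\frac12$, $\omega_1^2=4$, and

$$
\omega^4-\Big(k^2+\frac12\Big)\omega^2+\frac29k^2(k^2-6)=0\qquad(k^2\ge8).
$$

The curvature is sub-Planckian for $\kappa\gg1$. The inequalities (20) are strict and the equilibrium is non-degenerate, so stability persists under small changes of the couplings and of the particle number.

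## V. Nonlinear evolution and exit to inflation

### A. Bianchi IX perturbations

Take a solution to which Result 2 applies. Consider left-invariant metrics $g_{ij}(t)$ on $S^3$ with a non-tilted fluid, in the gauge $\phi=\dot\phi_0t$. In this gauge the Horndeski Lagrangian depends only on $N$ and on the intrinsic and extrinsic geometry of the slices [20]. The fluid contributes $-N\sqrt g\,\rho$, where $\rho=C(\sqrt g)^{-(1+w)}$ and $C$ is constant. The exact dynamics therefore follows from an autonomous Lagrangian $L(g,\dot g,N;C)$. The momentum constraints only select a subset of its solutions.

At the ES solution, $\partial^2L/\partial N^2\propto\sigma\neq0$. The implicit function theorem eliminates $N$ and leaves a smooth Lagrangian for the six components of $g_{ij}$. These are $\zeta$ and five tensor harmonics with $k_T^2=6$. By (10) and (22), the quadratic part of the exact conserved energy is a positive multiple of

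$$
\frac{3\alpha}{\sigma}\big(\zeta'^2+\omega_0^2\zeta^2\big)+\frac18\big(h_{ij}'^2+8\tau h_{ij}^2\big).
$$

The ES solution is thus a non-degenerate minimum of the energy, and the minimum persists when $C$ is changed slightly. Nearby orbits are confined to small compact level sets, on which $N$ stays close to 1.

**Result 5.** *Every stable ghost-free ES solution of Section IV is Lyapunov stable under the exact non-tilted Bianchi IX equations. Solutions that start close enough exist, and remain close, for infinite proper time in both directions.*

### B. Exit to inflation

To leave the static phase we break the shift symmetry for $\phi>0$. We use the reconstruction method [3, 21, 22], in which the history is chosen first and the couplings are solved for. Take

$$
G_2=-V(\phi)+Z(\phi)X+W(\phi)X^2,\quad G_3=-\gamma(\phi)X,\quad G_4=\tfrac12\big[1-\kappa(\phi)X\big],\quad G_5=0 .\tag{27}
$$

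With $f=\kappa X$, the expressions in [18] give

$$
\mathcal G=1+f,\qquad \mathcal F=1-f,\qquad \Theta=\big(\gamma-\tfrac32\kappa_{,\phi}\big)\dot\phi X+(1+3f)H .\tag{28}
$$

Start from a solution of Result 4 with $c\le1$ and with signs chosen so that $\dot\phi_0,\theta>0$. The symbols $p,q,\tau,\theta,c$ and the subscript 0 refer to this solution. Put $H_*=\theta/(a_0\mathcal G_0)$.

Let $H_I(t)$ be the desired inflationary Hubble rate. It can be any smooth, positive, non-increasing function that equals $H_*$ for $t\le0$ and satisfies $\int_0^\infty H_I\,dt=\infty$. Since $b>0$, we can choose $T>0$ such that

$$
q\,e^{-2H_*T}>\tau\theta^2 .\tag{29}
$$

Keep $\phi=\dot\phi_0t$ for all $t$, and prescribe the following smooth functions.

1. Let $H=0$ for $t\le0$, $0\le H\le H_I$ for $0\le t\le T$, and $H=H_I$ for $t\ge T$. This fixes $a$ and $\rho\propto a^{-3(1+w)}$. The quantity $a^2\varepsilon$ decreases to zero, so $a^2\varepsilon<1$ from some time $T_1>T$ onward.
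2. Let $f=f_0$ for $t\le T_1$. Let it then decrease to zero at some $T_2>T_1$ and remain zero.
3. Let $\Theta=\mathcal G^2H_I$.
4. Let $\Sigma=\mathcal B/\hat c-3\Theta^2/\mathcal G$. Here $\hat c(t)\in[c,1]$ equals $c$ for $t\le0$ and 1 for $t\ge T_2$.

These choices determine the couplings. Item 2 gives $\kappa(\phi)$, and item 3 with (28) gives $\gamma(\phi)$. The two equations (3) then give $G_2$ and $G_{2X}$ along the solution, and item 4 gives $G_{2XX}$. Since $X$ is a nonzero constant, $V$, $Z$ and $W$ are smooth and uniquely determined. The scalar equation follows from the Bianchi identity. For $\phi\le0$ the couplings are the constants of the model (2).

It remains to verify (13). With item 3, Eq. (12) becomes

$$
\mathcal B=\frac{\mathcal G-a^2\varepsilon}{a^2}+\mathcal G^2\big(HH_I-\mathcal FH_I^2-\dot H_I\big).
$$

For $t\le T$ we have $a\le a_0e^{H_*T}$, $a^2\varepsilon\le p\,\mathcal G_0$ and $H_I\le H_*$. Hence, by (29),

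$$
\mathcal B\ge\frac{\mathcal G_0}{a_0^2}\big(qe^{-2H_*T}-\tau\theta^2\big)>0 .
$$

For $t\ge T$ the second term equals $\mathcal G^2(fH_I^2-\dot H_I)\ge0$. The first term is positive, because $a^2\varepsilon<\mathcal G_0=\mathcal G$ before $T_1$ and $a^2\varepsilon<1\le\mathcal G$ afterwards. So $\mathcal B>0$ and $\mathcal A=\mathcal B/\hat c>0$ at all times. Also $0<\mathcal F\le\mathcal G$.

For $t\ge T_2$ we have $\kappa=0$ and $\Theta=H$, so $\gamma=0$. The background equations then give $\mathcal B=XG_{2X}$, while $\mathcal A=XG_{2X}+2X^2G_{2XX}$. Thus $\hat c=1$ implies $W=0$ and $Z>0$. After a field redefinition, this is general relativity with a canonical inflaton.

The spacetime is geodesically complete, since $a\ge a_0$ for all real $t$.

This history is not isolated. Take any non-tilted Bianchi IX data sufficiently close to it at some $\phi<0$. By Result 5, the corresponding solution stays near the ES state throughout the infinite past. In proper time the homogeneous equations are regular along our history, because their isotropic kinetic matrix has determinant proportional to $\mathcal G\mathcal A$ and the shear has coefficient $\mathcal G$. By continuous dependence on the data, an open set of these solutions follows the history for any prescribed number of e-folds.

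**Result 6.** *A solution of Result 4 with $c\le1$ can be joined smoothly to canonical inflation in general relativity. The history is geodesically complete and satisfies (13) at all times, with no superluminal speed if $w\le1$. An open set of nearby non-tilted Bianchi IX solutions is also past-eternal and inflates.*

This does not contradict the no-go theorems for nonsingular Horndeski cosmologies, which assume flat [21] or open [18] spatial sections.

## VI. Conclusion

We have reduced the linear stability of a closed ES universe with a rolling, shift-symmetric Horndeski scalar and a perfect fluid to the inequalities (20). They give the stable region of [14] in closed form and show that it contains a ghost everywhere. The same holds for every stable solution in this class without braiding.

Adding the cubic Galileon term removes the ghost and extends the range $0<w<1/9$ to all $w>0$. Braiding, together with the fluid, stabilizes the scale factor and makes its energy positive. The derivative coupling lowers the graviton speed, which relaxes the bound $w>\tau/5$ and admits radiation without superluminal modes. The resulting solutions are nonlinearly stable in the Bianchi IX class and can be joined to ordinary inflation.

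Some questions remain. For general inhomogeneous perturbations we have proved linear stability with positive energy, but not nonlinear stability. During the exit we have verified the short-wavelength conditions (13), and the couplings there were designed for the purpose. Finally, the minimum of the energy is only local, so decay by quantum tunnelling [23] is not excluded.
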